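\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\rep}[1]{\subseteq_{\mathrm{minrep}}^{#1}}

\title{Faster Representative Sets of Product Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
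\maketitle

\begin{abstract}
A subfamily of a family of weighted sets is \emph{min $q$-representative} if,
for every set $Y$ of at most $q$ elements, it retains a lightest member that
avoids $Y$. The \emph{product} of two families consists of the unions of their
disjoint pairs. Fomin, Lokshtanov, Panolan and Saurabh [ESA 2014] computed a
representative family for the product of two representative families in time
$3.8408^k n^{O(1)}$, where $k$ is $q$ plus the size of the sets in the product.
We reduce this to $3^{k+o(k)}n^{O(1)}$, which matches the number of terms of
the min-plus subset convolution contained in the problem. The main tool is a
family of hash functions that keep three sets apart while shrinking each of
them.

We then give two deterministic algorithms that find a lightest multilinear
monomial of degree $k$ in an arbitrary monotone circuit of size $s$ with
weights at most $W$. The first runs in time $3^{k+o(k)}s\log^2 s\log W$. The
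second runs in time $(2+\eps)^k s^{O(\log(1/\eps))}\log W$ for every
$0<\eps\le 1/2$. Up to the $\eps$, this answers the question of Fomin et al.\
whether base $2$ can be reached. Finally, we prove that dynamic programs using
only $\min$ and $+$ cannot remove the $\eps$: for them, base $2+\eps$ requires
an exponent $\Omega(\log(1/\eps))$ on $s$.
\end{abstract}

\section{Introduction}

Let $U$ be a universe of $n$ weighted elements and let $\cA$ be a
\emph{$p$-family}, that is, a family of $p$-element subsets of $U$. A subfamily
$\widehat\cA\subseteq\cA$ is \emph{min $q$-representative} for $\cA$ if,
whenever $A\in\cA$ avoids a set $Y$ with $|Y|\le q$, some member of
$\widehat\cA$ of no greater weight avoids $Y$ as well. The set-pair theorems of
Bollob\'as~\cite{Bol65} and Lov\'asz~\cite{Lov77} lead to such subfamilies of
size $\binom{p+q}{p}$. Monien~\cite{Mon85} and Marx~\cite{Marx09} used them to
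prune the tables of dynamic programs, and much faster ways of computing them
were found by Fomin et al.~\cite{FLPS16} and by Shachnai and
Zehavi~\cite{SZ16}.

When a dynamic program joins two tables $\cA$ and $\cB$ of partial solutions,
it has to prune their \emph{product}
\[
 \cA\bullet\cB=\{A\cup B : A\in\cA,\ B\in\cB,\ A\cap B=\emptyset\}.
\]
Suppose that $\cA$ is a $p_1$-family, $\cB$ is a $p_2$-family, and
$k=p_1+p_2+q$. Even after pruning, each table can have about $2^k$ sets, so
there can be about $4^k$ pairs. Fomin, Lokshtanov, Panolan and
Saurabh~\cite{FLPS14} showed how to represent the product in time
$3.8408^kn^{O(1)}$ for all $p_1,p_2,q$. We are not aware of a later improvement
of this bound.

\medskip\noindent\textbf{Our results.}
Let $M=k!/(p_1!\,p_2!\,q!)$. We compute a min $q$-representative family for
$\cA\bullet\cB$, of size $\binom kq2^{o(k)}\log n$ as in~\cite{FLPS14}, in
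deterministic time roughly
\[
 M+M^{1/e}\bigl(|\cA|+|\cB|+2^k\bigr),
\]
where $e$ is Euler's number (Theorem~\ref{thm:product}). Since $M\le3^k$ and
$2\cdot3^{1/e}<3$, two pruned tables can be joined in time $3^{k+o(k)}n^{O(1)}$
for all $p_1,p_2,q$ (Corollary~\ref{cor:product}). This improves the worst
case, which governs the applications. For small $p_1$ and $p_2$, the bound
of~\cite{FLPS14} can still be the better one.

The base $3$ is a natural target. The problem contains min-plus subset
convolution on $k-2$ elements, whose direct evaluation takes $3^{k-o(k)}$ steps
(Section~\ref{sec:lower}). So in the worst case, a large universe now costs
only a factor $2^{o(k)}n^{O(1)}$ more than that evaluation.

\medskip\noindent\textbf{Applications.}
The first application in~\cite{FLPS14} is the following problem. A circuit is
\emph{monotone} if its inputs are variables and positive integers and its other
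gates are sums and products of fan-in two.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Multilinear Monomial Detection} ($k$-\textsc{wMlD})
\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A monotone circuit with $s$ gates over a set $U$ of $n$
variables, and weights $w:U\to\{0,\dots,W\}$.\\
\textbf{Task:} Find a multilinear monomial of degree $k$ of the output
polynomial whose variables have minimum total weight, or report that there is
none.
\end{minipage}}
\medskip

Without weights, the method of Koutis and Williams~\cite{Kou08,Wil09,KW16}
solves it in randomized time $2^ks^{O(1)}$. Fomin et al.~\cite{FLPS14} solved
the weighted problem deterministically with base $3.8408$, and asked for a
deterministic algorithm that runs in time $2^k\log W$ times a polynomial.
Nederlof~\cite{Ned25} obtained $2^{k+o(k)}$ for \emph{skewed} circuits, in
which every product gate has an input with few monomials. His result covers
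$k$-\textsc{Path}, but not the product of two large tables. Hamiltonicity has
recently been solved in subexponential time~\cite{KKN26}. However, Koana and
Kumabe~\cite{KK26} showed that a $2^{o(k)}s^{O(1)}$ algorithm for unweighted
multilinear detection exists if and only if $\mathsf{FPT}=\mathsf{W[1]}$. They
also note that $2$ is still the best known base for special cases such as
\textsc{Directed $k$-Path}, even with randomization.

The table compares our bounds with these results. Polylogarithmic factors in $s$
and the cost of arithmetic on weights are omitted.

\begin{center}
\begin{tabular}{lllll}
\hline
Reference & Time & Deterministic & Weights & Circuits\\
\hline
\cite{Wil09,KW16} & $2^ks^{O(1)}$ & no & no & all\\
\cite{FLPS14} & $3.8408^k2^{o(k)}sn$ & yes & yes & all\\
\cite{Ned25} & $2^{k+o(k)}s^{O(1)}$ & yes & yes & skewed\\
Theorem~\ref{thm:linear} & $3^{k+o(k)}s$ & yes & yes & all\\
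Corollary~\ref{cor:eps} & $(2+\eps)^ks^{O(\log(1/\eps))}$ & yes & yes & all\\
Corollary~\ref{cor:eps} & $2^{k+o(k)}s^{O(\log(2+k/\log s))}$ & yes & yes & all\\
\hline
\end{tabular}
\end{center}

In particular, time $2^{k+o(k)}\log W$ suffices whenever $s\le2^{o(k)}$. For
the variant in which the monomial must be a basis of a linear matroid of rank
$k$, the same approach lowers the base from $7.7703$~\cite{FLPS14} to $5.19$,
at the price of a larger polynomial in $s$ (Theorem~\ref{thm:matroid}).

We do not reach $2^ks^{O(1)}\log W$ exactly. We prove instead that \emph{pure}
dynamic programs, which only add weights and take minima, cannot reach it. For
them, base $2+\eps$ forces a factor $s^{\Omega(\log(1/\eps))}$
(Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}). The question remains
open for unrestricted algorithms.

\medskip\noindent\textbf{Our methods.}
As in~\cite{FLPS14}, we certify that $A\in\cA$, $B\in\cB$ and $Y$ are pairwise
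disjoint by two colorings. One separates $A\cup B$ from $Y$, and the other
separates $A$ from $B$. About $M$ pairs of colorings suffice. The expensive
step is to find the lightest member of $\cA$, or of $\cB$, inside each color
class. On a universe of size $k$, one table of size $2^k$ answers all these
queries. But reaching such a universe by color coding~\cite{AYZ95} multiplies
the running time by $e^k$.

We hash to $k$ values in a different way. The three sets must have disjoint
images, as in separating hash families~\cite{STW00}. In addition, we
\emph{require} many collisions inside each set, so that it shrinks by a factor
of about $1-1/e$. We show that about $M^{1/e}$ hash functions suffice. The
shrunken sets can be separated with about $M^{1-1/e}$ pairs of colorings, so
the total number of pairs is still about $M$.

The algorithm with base $2+\eps$ combines three ingredients. Gates of small
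degree are replaced by explicit representative families. The other product gates
are unfolded by recursing on the factor of smaller degree, in the spirit of
classical depth reduction~\cite{Hya79,VSBR83}. What remains is a sequence of
unions and insertions of single elements, which we carry out with Nederlof's
dynamic representative sets~\cite{Ned25}. Solutions are also cut into small
pieces in the $k$-\textsc{Tree} algorithm of~\cite{FLPS16} and in the
conditional algorithm of~\cite{KK26}. Our lower bound uses the counting method
of Jerrum and Snir~\cite{JS82}, together with the idea of Hrube\v{s} and
Yehudayoff~\cite{HY16} of exploiting the isoperimetric profile of a tree.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Sets, weights and running times.}
We write $[m]=\{1,\dots,m\}$. Logarithms are binary, and $\ent$ is the binary
entropy function. Elements have weights in $\{0,\dots,W\}$, where $W\ge2$, and
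$w(A)=\sum_{x\in A}w(x)$. We assume $2\le k\le n$, adding unused elements to
the universe if necessary. Every $o(k)$ term is bounded by a function of $k$
alone. We use a RAM on which indices and addresses have unit cost, and we charge
$O(\log(kW))$ for adding or comparing weights. All algorithms are
deterministic.

\medskip\noindent\textbf{Multinomial coefficients.}
For a vector $\va=(a_1,\dots,a_r)$ of nonnegative reals with sum $a$, let
\[
 \Gamma(\va)=\frac{a^a}{a_1^{a_1}\cdots a_r^{a_r}}
 =\min_{\pi}\prod_{i}\pi_i^{-a_i},
\]
where $0^0=1$ and $\pi$ ranges over probability vectors. We use the following
standard facts.
\begin{itemize}
\item[(G1)] $\Gamma$ is nondecreasing in each argument, $\Gamma(\va)\le r^a$,
and $\Gamma(\va)\Gamma(\vb)\le\Gamma(\va+\vb)$. These follow from the second
expression.
\item[(G2)] For integers,
$(a+1)^{-r}\,\Gamma(\va)\le\binom{a}{a_1,\dots,a_r}\le\Gamma(\va)$.
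\item[(G3)] $\Gamma(a_1,a_2,a_3)=\Gamma(a_1+a_2,a_3)\Gamma(a_1,a_2)$, and
$\Gamma(c\va)=\Gamma(\va)^c$ for $c>0$. As $\log\Gamma$ is uniformly continuous
on bounded sets, changing arguments of size $O(k)$ by $o(k)$ changes $\Gamma$
by a factor of at most $2^{o(k)}$ when $r$ is fixed.
\end{itemize}

\subsection{Representative families}

We write $\widehat\cA\rep q\cA$ if $\widehat\cA$ is min $q$-representative for
$\cA$.

\begin{proposition}[\cite{FLPS16,FLPS14}]\label{prop:rules}
The relation $\rep q$ is transitive. If $\widehat\cA\rep q\cA$ and
$\widehat\cB\rep q\cB$, then $\widehat\cA\cup\widehat\cB\rep q\cA\cup\cB$. If
$\cA$ is a $p_1$-family, $\cB$ is a $p_2$-family, $p_1+p_2\le k$,
$\widehat\cA\rep{k-p_1}\cA$ and $\widehat\cB\rep{k-p_2}\cB$, then
$\widehat\cA\bullet\widehat\cB\rep{k-p_1-p_2}\cA\bullet\cB$.
\end{proposition}

\subsection{Layouts and separating families}

We derandomize block by block, following Naor, Schulman and
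Srinivasan~\cite{NSS95}. Let $t=\lceil\sqrt k\rceil$, and fix a partition of
$[k]$ into sets $J_1,\dots,J_t$ with sizes $k_1,\dots,k_t\in[t]$. Note that
$k^{O(t)}=2^{o(k)}$.

\begin{proposition}[\cite{AYZ95,NSS95}]\label{prop:perfect}
In time $k^{O(1)}n\log n$ one can tabulate $k^{O(1)}\log n$ maps $U\to[k^2]$
such that every $k$-subset of $U$ is mapped injectively by one of them.
\end{proposition}

A \emph{layout} consists of one of these maps $\phi$ and a partition of $[k^2]$
into consecutive intervals $I_1,\dots,I_t$ with $|I_j|\ge k_j$. There are
$k^{O(t)}\log n$ layouts. A $k$-set $S\subseteq U$ \emph{fits} the layout if
$|\phi(S)\cap I_j|=k_j$ for all $j$; in particular, $\phi$ is then injective on
$S$. Every $k$-set fits some layout: choose $\phi$ injective on it, and cut the
sorted image into runs of lengths $k_1,\dots,k_t$.

\begin{lemma}\label{lem:cover}
Let $|I|\le k^2$ and $b\in[t]$, and let $h:I\to[b]$ be uniformly random.
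Suppose we are given $k^{O(t)}$ events, each of probability at least $\pi>0$
and each decidable in polynomial time from at most $t$ specified values of $h$.
Then in time $k^{O(t)}$ we can find $k^{O(1)}/\pi$ maps such that every event
holds for one of them.
\end{lemma}

\begin{proof}
Fix the values of $h$ one at a time, never decreasing the conditional
expectation of the number of events that hold. Each conditional probability is
computed by trying at most $t^t$ assignments. The resulting map satisfies at
least a $\pi$ fraction of the events. Remove these events and repeat. The number
of rounds is $O(t\log k)/\pi$, and it is also at most the number of events.
\end{proof}

A set $F$ \emph{separates} $X$ from $Y$ if $X\subseteq F$ and
$F\cap Y=\emptyset$. A family separates $X$ from $Y$ if one of its members
does. The families in the next lemma are of a well-known kind~\cite{FLPS16}.

\begin{lemma}\label{lem:sep}
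\begin{enumerate}
\item[(a)] Let $|I|\le k^2$, and let $x,y\ge0$ be integers with $x+y\le t$. In
time $k^{O(t)}$ we can construct a family $\cS_I(x,y)$ of at most
$k^{O(1)}\Gamma(x,y)$ subsets of $I$ that separates $X$ from $Y$ for all
disjoint $X,Y\subseteq I$ with $|X|=x$ and $|Y|=y$.
\item[(b)] Let $a,a'\ge0$. In time $k^{O(t)}\Gamma(a,a')$ we can construct a
family $\cS(a,a')$ of at most $k^{O(t)}\Gamma(a,a')$ subsets of $[k]$ that
separates $X$ from $Y$ for all disjoint $X,Y\subseteq[k]$ with $|X|\le a$ and
$|Y|\le a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x+y=0$, take $\{\emptyset\}$. Otherwise, for a random $h:I\to[x+y]$,
the set $h^{-1}([x])$ separates a given pair with probability $1/\Gamma(x,y)$.
Apply Lemma~\ref{lem:cover}.

(b) There are $k^{O(t)}$ choices of nonnegative integers $x_j,y_j$ with
$x_j+y_j\le k_j$, $\sum_jx_j\le a$ and $\sum_jy_j\le a'$. For each choice,
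include all sets $F_1\cup\dots\cup F_t$ with $F_j\in\cS_{J_j}(x_j,y_j)$. The
choice $x_j=|X\cap J_j|$, $y_j=|Y\cap J_j|$ handles the pair $X,Y$. The bounds
follow from (G1).
\end{proof}

\section{Representing a product family}

We first construct the hash functions and then use them to compute
representative families. Throughout this section,
\[
 \sigma=1-1/e\qquad\text{and}\qquad\Delta=3t^{3/2}=o(k).
\]

\subsection{Compressing families}

\begin{definition}
Let $p_1+p_2+p_3=k$. A family $\cH$ of maps $U\to[k]$ is
\emph{$(p_1,p_2,p_3)$-compressing} if, for all pairwise disjoint
$S_1,S_2,S_3\subseteq U$ with $|S_i|=p_i$, there is an $h\in\cH$ such that
\begin{enumerate}
\item $h(S_1)$, $h(S_2)$ and $h(S_3)$ are pairwise disjoint, and
\item $|h(S_i)|\le\sigma p_i+\Delta$ for $i=1,2,3$.
\end{enumerate}
\end{definition}

\begin{lemma}[Compression Lemma]\label{lem:compress}
There is a $(p_1,p_2,p_3)$-compressing family of size at most
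\[
 \Gamma(p_1,p_2,p_3)^{1/e}\,2^{o(k)}\log n .
\]
Given the maps of Proposition~\ref{prop:perfect}, it can be constructed within
the same time bound, in a form that lets us evaluate each member at a point in
constant time.
\end{lemma}

The proof has two steps. We estimate the probability that a random map has both
properties, by counting the maps that respect a planted partition of the range.
We then derandomize in each block of a layout and multiply the blocks together.

\begin{lemma}\label{lem:random}
Let $S_1,S_2,S_3$ be pairwise disjoint sets with sizes $\vb=(b_1,b_2,b_3)$, and
let $b=b_1+b_2+b_3\ge1$. Call a map $h:S_1\cup S_2\cup S_3\to[b]$
\emph{typical} if the three images are pairwise disjoint and
$\bigl||h(S_i)|-\sigma b_i\bigr|\le3\sqrt b$ for all $i$. A uniformly random
map is typical with probability at least
\[
 \frac{\Gamma(\vb)^{-1/e}}{2(b+1)^3\,b^{9\sqrt b}} .
\]
\end{lemma}

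\begin{proof}
We count the pairs $(P,h)$ in which $P=(P_1,P_2,P_3)$ is a partition of $[b]$
with $|P_i|=b_i$, the map $h$ is typical, and $h(S_i)\subseteq P_i$ for all
$i$.

Throw $m$ balls independently and uniformly into $m$ bins, where $1\le m\le b$.
The number of occupied bins has expectation $m(1-(1-1/m)^m)$. This lies in
$[\sigma m,\sigma m+1]$, since $(1-1/m)/e\le(1-1/m)^m\le1/e$. Two given bins
are both empty with probability $(1-2/m)^m\le(1-1/m)^{2m}$. So the occupancy
indicators have nonpositive covariances, and the variance is at most $m/4$. By
Chebyshev's inequality, the number of occupied bins is within $2\sqrt b$ of its
mean, and hence within $3\sqrt b$ of $\sigma m$, with probability at least
$15/16$.

Thus, for each $P$, at least half of the $\prod_ib_i^{b_i}$ maps with
$h(S_i)\subseteq P_i$ are typical. By (G2), the number of pairs is at least
\[
 \frac12\binom{b}{b_1,b_2,b_3}\prod_ib_i^{b_i}\ \ge\ \frac{b^b}{2(b+1)^3}.
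\]

Now fix a typical $h$ and put $c_i=b_i-|h(S_i)|$, so that
$0\le c_i\le b_i/e+3\sqrt b$. A partition paired with $h$ is obtained by giving
$c_i$ of the unused values to $P_i$. The number of ways to do this is at most
\[
 \Gamma(c_1,c_2,c_3)\ \le\prod_{i:\,b_i>0}(b/b_i)^{c_i}
 \ \le\ \Gamma(\vb)^{1/e}\,b^{9\sqrt b}.
\]
Dividing the number of pairs by this quantity, and then by the total number
$b^b$ of maps, gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Enumerate all layouts $(\phi,I_1,\dots,I_t)$. Also enumerate all sequences of
nonnegative integer triples $\vb_1,\dots,\vb_t$ such that the entries of
$\vb_j$ sum to $k_j$ and $\sum_j\vb_j=(p_1,p_2,p_3)$. There are
$k^{O(t)}\log n$ choices in total.

Fix one choice. For each $j$, apply Lemma~\ref{lem:cover} to maps $I_j\to J_j$,
identifying $J_j$ with $[k_j]$. There is one event for every triple of disjoint
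subsets of $I_j$ with sizes $\vb_j$, namely that the map is typical on this
triple. By Lemma~\ref{lem:random}, we obtain a family $\cH_j$ of size at most
$k^{O(\sqrt t)}\Gamma(\vb_j)^{1/e}$. For every
$(h_1,\dots,h_t)\in\cH_1\times\dots\times\cH_t$, include in $\cH$ the map
\[
 h(x)=h_j(\phi(x)),\qquad\text{where }\phi(x)\in I_j .
\]
We store it as a pointer to $\phi$ and a table of length $k^2$. By (G1), the
number of maps included for this choice is at most
$k^{O(t^{3/2})}\Gamma(p_1,p_2,p_3)^{1/e}$. Since $k^{O(t^{3/2})}=2^{o(k)}$, the
bounds on size and time follow.

Given $S_1,S_2,S_3$, take a layout that their union fits, and let $\vb_j$ list
the sizes of the three sets $\phi(S_i)\cap I_j$. Choose $h_j\in\cH_j$ typical
on these sets. The ranges $J_j$ are disjoint, so the resulting map $h$ gives
pairwise disjoint images, and $|h(S_i)|\le\sigma p_i+t\cdot3\sqrt t$.
\end{proof}

\subsection{The algorithm for product families}

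In this subsection $\cA$ is a $p_1$-family, $\cB$ is a $p_2$-family,
$p=p_1+p_2$, $k=p+q$, and $M=\binom{k}{p_1,p_2,q}$. The stated running times
exclude the $k^{O(1)}n\log n$ time of Proposition~\ref{prop:perfect}, which is
spent only once for given $U$ and $k$. We first compute a representative family
that may be somewhat too large.

\begin{lemma}\label{lem:core}
We can compute $\cR\rep q\cA\bullet\cB$ with
$|\cR|\le M^{1/e}\binom kp^{\sigma}2^{o(k)}\log n$ in time
\[
 \Bigl(M+M^{1/e}\bigl(|\cA|+|\cB|+2^k\bigr)\Bigr)2^{o(k)}\log n\log W .
\]
\end{lemma}

\begin{proof}
Let $\cH$ be the $(p_1,p_2,q)$-compressing family of Lemma~\ref{lem:compress}.
Using Lemma~\ref{lem:sep}(b), construct
\[
 \cS=\cS(\sigma p+2\Delta,\ \sigma q+\Delta)
 \qquad\text{and}\qquad
 \cS'=\cS(\sigma p_1+\Delta,\ \sigma p_2+\Delta).
\]
By (G2) and (G3),
\begin{equation}\label{eq:sizes}
 |\cH|\le M^{1/e}2^{o(k)}\log n,\qquad
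 |\cS|\le\binom kp^{\sigma}2^{o(k)},\qquad
 |\cS|\,|\cS'|\le M^{\sigma}2^{o(k)} .
\end{equation}

\smallskip\noindent\textbf{Algorithm.}
Start with $\cR=\emptyset$, and do the following for each $h\in\cH$.
\begin{enumerate}
\item For every $X\subseteq[k]$, find a lightest set $A_h[X]\in\cA$ whose image
under $h$ lies in $X$. If there is none, the entry has weight $\infty$. To fill
the table, first store at each $X$ a lightest set with image exactly $X$. Then,
in order of increasing $|X|$, compare it with the entries
$A_h[X\setminus\{i\}]$ for $i\in X$. Compute $B_h[X]$ from $\cB$ in the same
way.
\item For every $F\in\cS$, find $G\in\cS'$ minimizing
$w(A_h[F\cap G])+w(B_h[F\setminus G])$. If the minimum is finite, add
$A_h[F\cap G]\cup B_h[F\setminus G]$ to $\cR$.
\end{enumerate}

\smallskip\noindent\textbf{Correctness.}
The two sets united in Step~2 have disjoint images and are therefore disjoint.
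Hence $\cR\subseteq\cA\bullet\cB$.

Let $A\in\cA$, $B\in\cB$ and $Y$ be pairwise disjoint, with $|Y|\le q$. As
$n\ge k$, we may enlarge $Y$ so that $|Y|=q$. Choose $h\in\cH$ that compresses
$(A,B,Y)$. Then some $F\in\cS$ separates $h(A)\cup h(B)$ from $h(Y)$, and some
$G\in\cS'$ separates $h(A)$ from $h(B)$. Thus $h(A)\subseteq F\cap G$ and
$h(B)\subseteq F\setminus G$. It follows that, for this $h$ and $F$, Step~2
adds a set $R$ with $w(R)\le w(A)+w(B)$. Since $h(R)\subseteq F$ and
$h(Y)\cap F=\emptyset$, the set $R$ avoids $Y$.

\smallskip\noindent\textbf{Size and running time.}
We have $|\cR|\le|\cH|\,|\cS|$. For each $h$, the two steps take time
$(|\cA|+|\cB|+2^k+|\cS|\,|\cS'|)\,k^{O(1)}\log W$. Both claims now follow
from~\eqref{eq:sizes} and $M^{1/e}M^\sigma=M$.
\end{proof}

Taking $\cB=\{\emptyset\}$, we have $M=\binom kp\le2^k$, and we obtain an
algorithm for a single family.

\begin{corollary}\label{cor:single}
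Given a $p$-family $\cA$, we can compute $\widehat\cA\rep{k-p}\cA$ of size at
most $\binom kp2^{o(k)}\log n$ in time
$\binom kp^{1/e}(|\cA|+2^k)\,2^{o(k)}\log n\log W$.
\end{corollary}

\begin{theorem}\label{thm:product}
A min $q$-representative family for $\cA\bullet\cB$ of size at most
$\binom kp2^{o(k)}\log n$ can be computed in time
\[
 \Bigl(M+M^{1/e}\bigl(|\cA|+|\cB|+2^k\log n\bigr)\Bigr)2^{o(k)}\log n\log W .
\]
\end{theorem}

\begin{proof}
Compute $\cR$ by Lemma~\ref{lem:core} and apply Corollary~\ref{cor:single} to
it. The result represents $\cA\bullet\cB$ by transitivity. The second step
stays within the time bound because $\binom kp\le M$ and
\[
 \binom kp^{1/e}|\cR|\le M^{1/e}\binom kp2^{o(k)}\log n
 \le M^{1/e}\,2^{k+o(k)}\log n.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:product}
If $|\cA|,|\cB|\le2^{k+o(k)}\log n$, then for all $p_1,p_2,q$ the algorithm of
Theorem~\ref{thm:product} runs in time $3^{k+o(k)}\log^2n\log W$.
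\end{corollary}

\begin{proof}
We have $M\le3^k$. Moreover $(\ln3)/e<0.405<\ln(3/2)$, so
$M^{1/e}2^k\le3^k$.
\end{proof}

\section{Application: detecting multilinear monomials}\label{sec:mld}

We may assume $k\le n\le s$. We first make the circuit homogeneous. Split each
gate $g$ into its parts $g^{(0)},\dots,g^{(k)}$ of degrees $0,\dots,k$, using
$(u+v)^{(p)}=u^{(p)}+v^{(p)}$ and $(uv)^{(p)}=\sum_iu^{(i)}v^{(p-i)}$. Delete
the parts that are zero and omit positive constant factors. Nothing cancels in
a monotone circuit, so this does not change which monomials occur. If the part
of degree $k$ of the output is zero, there is no solution.

Otherwise we have a circuit with $s'=O(k^2s)$ gates, in which all inputs are
variables, every gate $g$ is homogeneous of some degree $\deg g\in[k]$, and the
output gate $o$ has degree $k$. Identify a multilinear monomial with its set of
variables, and let $\cF_g$ be the family of multilinear monomials of $g$. Then
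\begin{equation}\label{eq:rec}
 \cF_x=\{\{x\}\},\qquad
 \cF_{u+v}=\cF_u\cup\cF_v,\qquad
 \cF_{u\times v}=\cF_u\bullet\cF_v .
\end{equation}

\begin{theorem}\label{thm:linear}
$k$-\textsc{wMlD} can be solved in time $3^{k+o(k)}s\log^2n\log W$.
\end{theorem}

\begin{proof}
In topological order, compute $\widehat\cF_g\rep{k-\deg g}\cF_g$ of size at
most $\binom k{\deg g}2^{o(k)}\log n$. At a sum gate, apply
Corollary~\ref{cor:single} to $\widehat\cF_u\cup\widehat\cF_v$. At a product
gate, apply Theorem~\ref{thm:product} to $\widehat\cF_u$ and $\widehat\cF_v$.
This is correct by Proposition~\ref{prop:rules}. The bounds on the output sizes
do not depend on the input sizes, so the $2^{o(k)}$ factors do not accumulate.
By Corollaries~\ref{cor:single} and~\ref{cor:product}, each gate takes time
$3^{k+o(k)}\log^2n\log W$. Return a lightest member of $\widehat\cF_o$, if
there is one.
\end{proof}

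\subsection{Approaching base $2$}

We now lower the base by allowing a larger polynomial in $s$.

\begin{theorem}\label{thm:tradeoff}
For every integer $d$ with $1\le d\le\log k$, the problem $k$-\textsc{wMlD} can
be solved in time
\[
 2^{(1+\ent(2^{-d}))k+o(k)}\,s^d\log^2n\log W .
\]
\end{theorem}

We need tables that support unions and insertions of single elements. The
following definition and lemma are a min-plus form of Nederlof's dynamic
representative sets~\cite{Ned25}. We include a proof for completeness.

Fix a layout $(\phi,I_1,\dots,I_t)$. A \emph{type} is an integer vector $\va$
with $0\le a_j\le k_j$. A set $A\subseteq U$ \emph{has type $\va$} if $\phi$ is
injective on $A$ and $|\phi(A)\cap I_j|=a_j$ for all $j$. A set
$Y\subseteq[k^2]$ \emph{complements $\va$} if $|Y\cap I_j|=k_j-a_j$ for all
$j$. For a family $\cK$ of subsets of $U$, put
\[
 \opt_\cK(\va,Y)=\min\{w(A):A\in\cK\text{ has type }\va
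 \text{ and }\phi(A)\cap Y=\emptyset\}.
\]
We use the conventions $\min\emptyset=\infty$ and $\max\emptyset=0$. Let
$\cS_{j,a}=\cS_{I_j}(a,k_j-a)$ be the family of Lemma~\ref{lem:sep}(a). We
identify a tuple $F=(F_1,\dots,F_t)$, where $F_j\subseteq I_j$, with its union.

\begin{definition}
A \emph{sketch} of $\cK$ is a table with an entry $T(\va,F)$ for every type
$\va$ and every $F\in\prod_j\cS_{j,a_j}$, such that
\begin{enumerate}
\item[(S1)] $T(\va,F)\le w(A)$ for every $A\in\cK$ of type $\va$ with
$\phi(A)\subseteq F$, and
\item[(S2)] $T(\va,F)\ge\opt_\cK(\va,Y)$ for every $Y$ that complements $\va$
and avoids $F$.
\end{enumerate}
\end{definition}

\begin{lemma}[after Nederlof~\cite{Ned25}]\label{lem:sketch}
Each of the following operations can be carried out in time $2^{k+o(k)}\log W$.
\begin{enumerate}
\item[(a)] Create a sketch of the empty family, or of $\{\emptyset\}$.
\item[(b)] From sketches of $\cK$ and $\cK'$, compute a sketch of
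$\cK\cup\cK'$.
\item[(c)] From a sketch of $\cK$ and an element $x\in U$, compute a sketch of
$\cK\bullet\{\{x\}\}$.
\item[(d)] From a sketch of $\cK$, compute the minimum weight of a $k$-set in
$\cK$ that fits the layout.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\cS_{j,a}|\le2^{k_j}k^{O(1)}$, a sketch has at most $2^kk^{O(t)}$
entries. For (a), set all entries to $\infty$, except that for $\{\emptyset\}$
the entries of type zero are $0$. For (b), take entrywise minima. For (d), take
the least entry of type $(k_1,\dots,k_t)$. It is at most the required value by
(S1), and at least that value by (S2) with $Y=\emptyset$.

For (c), let $y=\phi(x)\in I_j$. Set $T'(\va,F)=\infty$ if $a_j=0$ or
$y\notin F_j$; both conditions are then trivial. Otherwise, let $\va'$ be $\va$
with $a_j$ decreased by one, write $F^G$ for $F$ with $F_j$ replaced by $G$,
and set
\[
 T'(\va,F)=w(x)+
 \max_{\substack{Z\subseteq I_j\setminus F_j\\|Z|=k_j-a_j}}\ \
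 \min_{\substack{G\in\cS_{j,a_j-1}\\G\cap(Z\cup\{y\})=\emptyset}}
 T(\va',F^G).
\]
This takes time $k^{O(t)}\log W$ per entry. (By induction, all finite entries
of type $\va$ are at most $W\sum_ia_i$.)

To check (S1), let $A\in\cK$ with $x\notin A$, and suppose that $A\cup\{x\}$
has type $\va$ and image inside $F$. Then $A$ has type $\va'$ and
$y\notin\phi(A)$. For every $Z$ in the maximum, the sets $\phi(A)\cap I_j$ and
$Z\cup\{y\}$ are disjoint and have sizes $a_j-1$ and $k_j-a_j+1$. So some
$G\in\cS_{j,a_j-1}$ separates the first from the second, and
$T(\va',F^G)\le w(A)$. Hence $T'(\va,F)\le w(x)+w(A)$.

To check (S2), let $Y$ complement $\va$ and avoid $F$, and take $Z=Y\cap I_j$.
The set $Y\cup\{y\}$ complements $\va'$ and avoids $F^G$ for every $G$ in the
minimum. Hence $T'(\va,F)\ge w(x)+\opt_\cK(\va',Y\cup\{y\})$. If this optimum
is finite and is attained by $A$, then $y\notin\phi(A)$. So $A\cup\{x\}$
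belongs to $\cK\bullet\{\{x\}\}$, has type $\va$, and has an image that avoids
$Y$. This proves (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $\beta=2^{-d}$. Call a gate \emph{small} if its degree is at most
$\beta k$, and \emph{large} otherwise. All inputs are small, because
$\beta k\ge1$.

\smallskip\noindent\textbf{Small gates.}
Compute $\widehat\cF_g$ for the small gates as in Theorem~\ref{thm:linear}.
Each of these families has at most $2^{\ent(\beta)k+o(k)}\log n$ sets. In each
call we have $M\le2^{(\ent(\beta)+\beta)k}$. Since $\beta\le\ent(\beta)$ for
$\beta\le1/2$, both $M$ and $M^{1/e}2^k$ are at most $2^{(1+\ent(\beta))k}$.
So this phase is within the claimed time.

Define $\cF'_g=\widehat\cF_g$ for small gates, and define $\cF'_g$ for large
gates by the rules~\eqref{eq:rec}. By Proposition~\ref{prop:rules},
$\cF'_o\rep0\cF_o$. It therefore suffices to find a lightest member of
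$\cF'_o$.

\smallskip\noindent\textbf{Large gates.}
Fix a layout. We describe a procedure $\textsc{Mult}(T,g)$ that turns a sketch
$T$ of any family $\cK$ into a sketch of $\cK\bullet\cF'_g$.

If $g$ is small, then for each $B\in\cF'_g$ we insert the elements of $B$ one
by one into a copy of $T$, and we take the union of the results. This uses at
most $N=2^{\ent(\beta)k+o(k)}\log n$ operations of Lemma~\ref{lem:sketch}.

If $g$ is large, we go through all gates $v$ with $\deg v\le\deg g$ in
topological order and compute a sketch $T_v$ of $\cK\bullet\cF'_v$.
\begin{itemize}
\item If $v$ is small, let $T_v=\textsc{Mult}(T,v)$.
\item If $v=v_1+v_2$ is large, let $T_v$ be the union of $T_{v_1}$ and
$T_{v_2}$.
\item If $v=v_1\times v_2$ is large, name the inputs so that
$\deg v_2\le\deg v_1$, and let $T_v=\textsc{Mult}(T_{v_1},v_2)$.
\end{itemize}
We return $T_g$. This is correct because $\bullet$ is associative and
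commutative and distributes over unions.

\smallskip\noindent\textbf{Running time.}
We claim that a call with $\deg g\le k/2^i$, where $0\le i\le d$, uses at most
$(s')^{d-i}N$ operations. This holds if $g$ is small, and in particular if
$i=d$. Otherwise the call handles at most $s'$ gates. Each needs one union, one
call on a small gate, or one call on a gate of degree at most $k/2^{i+1}$. The
claim follows by downward induction on $i$.

For each of the $2^{o(k)}\log n$ layouts, we run $\textsc{Mult}$ on a sketch of
$\{\emptyset\}$ and the gate $o$, and then apply Lemma~\ref{lem:sketch}(d).
Every $k$-set fits some layout, so the least value found is the optimum. Since
$d\le\log k$, we have $(s')^d\le s^d2^{O(\log^2k)}$, and the time bound
follows.

To recover a monomial, keep a layout that attains the optimum, and keep the
families $\cF'_g$. A variable can be forbidden by letting its insertion return
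the sketch of the empty family. Order the variables. Using binary search, find
the shortest prefix that, together with the variables already selected, still
supports the optimum, and select its last variable. After $k$ rounds, the
selected variables form an optimal monomial. This takes $O(k\log n)$ further
runs on one layout, which is within the bound.
\end{proof}

\begin{corollary}\label{cor:eps}
For every fixed $0<\eps\le1/2$, the problem $k$-\textsc{wMlD} can be solved in
time $O\bigl((2+\eps)^ks^{O(\log(1/\eps))}\log W\bigr)$. It can also be solved
in time $2^{k+o(k)}s^{O(\log(2+k/\log s))}\log W$.
\end{corollary}

\begin{proof}
We have $\ent(2^{-d})\le(d+2)2^{-d}$. For the first bound, choose
$d=O(\log(1/\eps))$ with $2^{1+\ent(2^{-d})}\le2+\eps/2$. If $d>\log k$, then
$k$ is bounded in terms of $\eps$, and we use Theorem~\ref{thm:linear} instead.
For the second bound, choose
$d=\min\{\lfloor\log k\rfloor,\lceil\log(2+k/\log s)\rceil\}$. Then
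$2^{-d}k\le2\log s$, so $2^{\ent(2^{-d})k}\le s^{2d+4}$.
\end{proof}

\subsection{Monomials that are bases of a matroid}

In the problem $k$-\textsc{wMMlD} of~\cite{FLPS14}, the variables are the
elements of a matroid represented over a field, and the monomial must be
independent. We consider matroids of rank $k$. For algebraic algorithms for the
unweighted problem, see~\cite{BP20,EKW24}.

In this setting, $\cA\bullet\cB$ retains only independent unions. In the
definition of representation, ``$A$ avoids $Y$'' also requires $A\cup Y$ to be
independent. Proposition~\ref{prop:rules} continues to
hold~\cite{FLPS16,FLPS14}. Let $\omega<2.373$ be an exponent attained by a
matrix multiplication algorithm. We count field operations and operations on
weights.

\begin{proposition}[\cite{FLPS16}]\label{prop:matroid}
Given a representation of a matroid of rank $k$ and a $p$-family of $m$
independent sets, sorted by weight, one can find a min $(k-p)$-representative
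subfamily of size at most $\binom kp$ with $m\binom kp^{\omega-1}k^{O(1)}$
operations.
\end{proposition}

\begin{theorem}\label{thm:matroid}
For every integer $d$ with $1\le d\le\log k$, the problem $k$-\textsc{wMMlD} on
a matroid of rank $k$ can be solved with
$2^{(\omega+\ent(2^{-d}))k+o(k)}s^d$ operations. In particular,
$5.19^ks^{O(1)}$ operations suffice.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:tradeoff}, again with $\beta=2^{-d}$.
At a small gate, list the union or the product of the two stored families and
apply Proposition~\ref{prop:matroid}. This takes
$2^{(\omega+1)\ent(\beta)k}k^{O(1)}\le2^{(\omega+\ent(\beta))k}k^{O(1)}$
operations and leaves at most $2^{\ent(\beta)k}$ sets.

No layouts are needed. Every family $\cK$ that arises in $\textsc{Mult}$ is a
$p$-family for some $p$, and it is empty if $p>k$. In place of its sketch, use
a min $(k-p)$-representative subfamily of size at most $2^k$. By
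Propositions~\ref{prop:rules} and~\ref{prop:matroid}, a union or an insertion
then takes $2^{\omega k}k^{O(1)}$ operations. As before, there are at most
$(s')^d2^{\ent(\beta)k}k^{O(1)}$ of them. The last claim follows from
$2^{2.373}<5.19$ by taking $d$ to be a large constant, or
$\lfloor\log k\rfloor$ if that is smaller.
\end{proof}

\section{A lower bound for pure dynamic programming}\label{sec:lower}

Fix a monotone circuit and an integer $k$. A \emph{pure dynamic program} for
this instance is a circuit with $\min$ and $+$ gates of fan-in two. Its inputs
are the weights of the variables and nonnegative constants. For every
assignment of nonnegative integer weights, it must output the minimum weight of
a multilinear monomial of degree $k$. The program may depend arbitrarily on the
instance, but not on the weights.

\begin{theorem}\label{thm:lower}
For every integer $r\ge8$ there are instances, with $k$ arbitrarily large and
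$k\le2\cdot3^r\log s$, for which every pure dynamic program has at least
$2^ks^{r/25}$ gates.
\end{theorem}

\noindent\textbf{The instances.}
Let $r,p,L\ge1$. Take the complete ternary tree of height $r$, which has
$m=3^r$ leaves and $m'=(3m-1)/2$ nodes, and let $K=mp$. A \emph{configuration}
gives every edge a label from $[L]$ and every leaf $u$ a $p$-set
$A_u\subseteq[K]$. The \emph{view} of a node $u$ consists of the labels of its
incident edges and, if $u$ is a leaf, the set $A_u$. We use variables
$x_1,\dots,x_K$, and one variable $y_{u,\nu}$ for every node $u$ and every
possible view $\nu$. The polynomial is
\[
 P=\sum_{\text{configurations}}\ \ \prod_{\text{nodes }u}y_{u,\,\mathrm{view}(u)}
 \prod_{\text{leaves }u}\ \prod_{i\in A_u}x_i ,
\]
and $k=K+m'$ is its degree. Computing one polynomial for every subtree and
every label of its parent edge gives a monotone circuit for $P$ of size
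$O\bigl(mL^4+mpL\binom Kp\bigr)$.

The multilinear monomials of $P$ correspond to the configurations in which the
sets $A_u$ partition $[K]$. Let $\cM$ be the family of their sets of
$y$-variables. Each member of $\cM$ contains exactly one variable for each
node.

Call a partition $(V_1,V_2,V_3)$ of the nodes \emph{balanced} if each $V_i$
contains $m_i<m/2$ leaves. Its \emph{cut size} $c$ is the number of edges whose
ends lie in different parts.

\begin{lemma}\label{lem:count}
Every pure dynamic program for $P$ has at least
\[
 3^{-m'}\cdot\min\ L^{c}\binom{K}{pm_1,pm_2,pm_3}
\]
gates, where the minimum is over the balanced partitions.
\end{lemma}

\begin{proof}
Give every $x_i$ weight zero, so that the program computes
$\min_{S\in\cM}w(S)$. A \emph{derivation} is a tree obtained by unfolding the
program from its output, following one input of each $\min$ gate and both
inputs of each $+$ gate. Its value is the sum of its inputs. The output of the
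program is the least value of a derivation. Derivations have two properties.
\begin{enumerate}
\item[(i)] \emph{The $y$-variables of any derivation include a member of
$\cM$.} To see this, give them weight zero, and give all other $y$-variables a
weight that exceeds the sum of the constants in the derivation.
\item[(ii)] \emph{Every $S\in\cM$ has a derivation that uses each variable of
$S$ once and no other $y$-variable.} Give weight $1$ to the variables of $S$
and weight $m'+1$ to the other $y$-variables. Some derivation has value $m'$.
It uses only variables of $S$. By (i) it uses all of them, and hence each of
them exactly once.
\end{enumerate}

For each $S\in\cM$, fix a derivation as in (ii). Call the $m$ variables of $S$
that belong to leaves of the ternary tree \emph{marked}. Take a lowest vertex
of the derivation with more than $m/2$ marked variables below it. Since $m\ge3$
is odd, this vertex is a $+$ gate, and each of its two subtrees contains fewer
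than $m/2$ marked variables. Let $S_1$ and $S_2$ be the sets of $y$-variables
in these subtrees, and let $S_3=S\setminus(S_1\cup S_2)$. The corresponding
sets of nodes form a balanced partition $(V_1,V_2,V_3)$.

Group the members of $\cM$ by the gate and the partition. There are at most
$3^{m'}$ groups for each gate. Let $S$ and $S'$ be in the same group, and let
$i\in\{1,2,3\}$. Exchanging subtrees at the common gate gives a derivation
whose $y$-variables are $(S\setminus S_i)\cup S'_i$. This set has $m'$
elements, so it belongs to $\cM$ by (i). Its views must agree on every edge,
and its sets $A_u$ must partition $[K]$. Therefore $S$ and $S'$ give the same
label to every edge leaving $V_i$, and they have the same union of the sets
$A_u$ over the leaves $u\in V_i$.

Each group thus fixes $c$ labels and a partition of $[K]$ into parts of sizes
$pm_1,pm_2,pm_3$. In a uniformly random member of $\cM$, these labels and this
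partition are uniform and independent. So the group contains at most a fraction
$L^{-c}\binom{K}{pm_1,pm_2,pm_3}^{-1}$ of $\cM$. The groups cover $\cM$, and
the bound follows.
\end{proof}

The next lemma uses the fact that a small cut cannot split the leaves of a
ternary tree almost in half.

\begin{lemma}\label{lem:iso}
Every balanced partition with cut size $c$ satisfies
\[
 \binom{K}{pm_1,pm_2,pm_3}\ge\frac{2^{K(1+9^{-c})}}{(K+1)^3}.
\]
\end{lemma}

\begin{proof}
The leaves do not all lie in one part, so $c\ge1$. Suppose that $m_1$ is the
largest of the $m_i$, and write $\mu=m_1/m=1/2-\delta$ with $\delta>0$. Let $E$
be the set of edges with exactly one end in $V_1$, so that $|E|\le c$. Let
$d_f$ be the depth of the lower end of an edge $f$. Telescoping the indicator
of $V_1$ along the path from the root to each leaf, and averaging over the
leaves, gives
\[
 \mu=z+\sum_{f\in E}\pm3^{-d_f},\qquad\text{with }z\in\{0,1\}.
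\]
Hence, for each integer $j\ge0$, the number $3^j\mu$ is within
$\eta_j=\sum_{f\in E:\,d_f>j}3^{j-d_f}$ of an integer. We have
$\sum_{j\ge0}\eta_j\le c/2$, so $\eta_j\le1/4$ for some $j\le2c-1$. On the
other hand, $3^j/2$ is at distance $1/2$ from the integers. Thus
$3^j\delta\ge1/4$, which gives $2\delta\ge9^{-c}$. Finally,
\[
 \Gamma(pm_1,pm_2,pm_3)\ge\mu^{-K}=2^K(1-2\delta)^{-K}\ge2^{K(1+2\delta)},
\]
and (G2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $L=\binom Kp$, and let $p$ be large in terms of $r$. Then
$p\le\log L\le p\log(em)\le4pr$ and $L\le s\le L^5$. In particular,
$k\le2K\le2\cdot3^r\log s$.

If $c\ge r/4$, then $L^c\ge L^{r/4}$. If $c<r/4$, then
$K9^{-c}\ge3^{r/2}p\ge r^2p\ge(r/4)\log L$, where we use $r\ge8$. In both cases
$L^c2^{K9^{-c}}\ge L^{r/4}$. By Lemmas~\ref{lem:count} and~\ref{lem:iso}, the
number of gates is at least
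\[
 \frac{2^KL^{r/4}}{3^{m'}(K+1)^3}=\frac{2^kL^{r/4}}{6^{m'}(K+1)^3}
 \ge2^kL^{r/5}\ge2^ks^{r/25}
\]
for all sufficiently large $p$.
\end{proof}

\begin{corollary}\label{cor:lower}
If all instances have pure dynamic programs of size $O((2+\eps)^ks^C)$, then
$C=\Omega(\log(1/\eps))$ as $\eps\to0$. In particular, size
$2^{k+o(k)}s^{O(1)}$ is impossible.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $r=\lfloor\log_3(1/\eps)\rfloor$. On these
instances $(2+\eps)^k\le2^k2^{\eps k}\le2^ks^2$, and $s$ is unbounded. Hence
$C\ge r/25-2$.
\end{proof}

The algorithm of Theorem~\ref{thm:tradeoff} is not pure in general, because it
selects sets and takes maxima. On the instances above, however, only
$x_1,\dots,x_K$ can repeat in a monomial. Exact tables indexed by subsets of
$[K]$ can then replace both the representative families and the sketches, and
the algorithm becomes pure.

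\medskip\noindent\textbf{The base $3$.}
For $r=L=1$, the task is to partition $[3p]$ into three $p$-sets of minimum
total cost, where each of the three sets has its own arbitrary cost function.
By Lemma~\ref{lem:count}, a pure dynamic program needs
$\Omega\bigl(\binom{3p}{p,p,p}\bigr)$ gates for this task. A single product
computation with $k=3p+2$ solves it. Let $\cA$ and $\cB$ each list the
$p$-subsets of $[3p]$, with a private element added to every set to carry its
cost, and give the elements of $[3p]$ weight zero. For every $2p$-set
$X\subseteq[3p]$, a min $p$-representative family of $\cA\bullet\cB$ contains a
cheapest way to split $X$ into two $p$-sets, as we see by taking
$Y=[3p]\setminus X$. So it yields the min-plus subset convolution of the first
two cost functions. A base below $3$ in Corollary~\ref{cor:product} would
therefore beat every pure dynamic program for this task. This does not rule out
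algebraic methods, such as fast subset convolution for small
weights~\cite{BHKK07} or those behind the recent subcubic algorithm for
all-pairs shortest paths~\cite{AV26}.

\section{Conclusion}

We reduced the time needed to represent a product of two representative families
from $3.8408^k$ to $3^{k+o(k)}$. We also solved weighted multilinear monomial
detection on all monotone circuits deterministically with base $2+\eps$. Three
questions remain.
\begin{enumerate}
\item Can $k$-\textsc{wMlD} be solved in time $2^ks^{O(1)}\log W$, as asked
in~\cite{FLPS14}, or at least in time $2^{k+o(k)}s^{O(1)}\log W$? By
Corollary~\ref{cor:lower}, a pure dynamic program will not do.
\item Does Theorem~\ref{thm:lower} extend to programs that may also take
maxima?
\item Can the factor $M^{1/e}$ be removed from Theorem~\ref{thm:product}? The
case $\cB=\{\emptyset\}$ is close to the problem of computing representative
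families in almost linear time, raised in~\cite{FLPS14,Ned25}.
\end{enumerate}

\end{document}
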